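# Transverse momentum resummation at next-to-leading logarithmic accuracy in small $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small-$x$ effects enter the Collins-Soper-Sterman form factor through the impact-parameter-dependent parton distributions. We sum the next-to-leading logarithms of $1/x$ in the unpolarized gluon distribution to all orders of $\alpha_s$, in the $\overline{\rm MS}$ scheme and with full color and flavor dependence. This requires the ${\cal O}(\epsilon)$ term of the two-loop BFKL eigenvalue in $4+2\epsilon$ dimensions, which we compute. The result has no free parameters. It reproduces the known matching coefficient at this accuracy through three loops and predicts the $\ln^2x/x$ term at four loops.

## I. Introduction

The transverse momentum $q_T$ of an electroweak boson of mass $Q$ measures its recoil against QCD radiation. At $q_T\ll Q$, the logarithms of $q_T/Q$ are summed in impact parameter ($b$) space by the Collins-Soper-Sterman (CSS) formalism [1]. At the LHC the partonic momentum fractions $x$ are also small, and the $b$-dependent parton distributions contain logarithms of $1/x$ at every order.

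Berge, Nadolsky, Olness, and Yuan [2] modeled these corrections by a factor $e^{-\rho(x)b^2}$, with $\rho(x)\approx0.013/x$ taken from a fit to HERA energy flows. The fit did not constrain the gluon distribution, for which trial values of $\rho$ were used. Tevatron data later disfavored the model [3].

Marzani [4] calculated the leading tower of small-$x$ logarithms in each distribution. The matching coefficients are now known through three loops [5,6]. The gluon distribution has also been studied at one loop in high-energy factorization [7,8], and Hentschinski [9] matched it to the unintegrated gluon density at that order.

These results do not give the next-to-leading (NLL$x$) tower in terms of $\overline{\rm MS}$ parton densities. Ciafaloni and Colferai [10] showed that such a tower depends on the ${\cal O}(\epsilon)$ term of the two-loop Balitsky-Fadin-Kuraev-Lipatov (BFKL) eigenvalue [11], which was not available. Recently the ${\cal O}(\epsilon)$ dipole kernel was obtained in the planar limit [12], and the $n_f$-dependent part of the eigenvalue was obtained in Ref. [13]. We compute the complete forward eigenvalue independently, in momentum space. We have not made a direct comparison with Refs. [12,13].

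Let $\bar\alpha=\alpha_sC_A/\pi$, and let $\omega$ be the Mellin variable conjugate to $x$. Define $\gamma=\bar\alpha/\omega+\dots$ by

$$\bar\alpha\chi(\gamma)=\omega,\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).$$

Our result for the gluon matching coefficient is

$$
{\cal C}_{gg}={\cal C}_0(\gamma)\Big\{1+\omega\big[\Xi(\gamma)-\Xi(0)\big]\Big\}+\frac{C_F}{C_A}\left[\frac{\gamma_{qg}}{\gamma}-\frac{\omega n_f}{3C_A}\,{\cal C}_0(\gamma)\right]+{\cal O}(\omega^2)
\tag{1}
$$

at fixed $\gamma$. Here ${\cal C}_0$ is the leading-logarithmic (LL$x$) coefficient [4], and $\gamma_{qg}$ is the Catani-Hautmann anomalous dimension [14]. The function $\Xi$ is given explicitly below. The quark distributions, which control $W$ and $Z$ production, first receive small-$x$ logarithms at NLL$x$ order, and these are given in Ref. [4]. Equation (1) therefore completes the unpolarized distributions at that order.

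Section II states the result and derives it. Section III compares it with fixed-order calculations and gives the four-loop prediction. The appendices evaluate the integrals in the BFKL kernel.

## II. Relationship between the CSS and BFKL resummations

### A. Resummed form factor in gluon fusion

The unpolarized part of the form factor is

$$
\widetilde W(b,Q,x_A,x_B)=\frac\pi S\,\sigma^{(0)}_{gg}\,{\cal H}(Q)\,e^{-{\cal S}(b,Q)}\;\overline{\cal P}_g(x_A,b)\,\overline{\cal P}_g(x_B,b).
\tag{2}
$$

The hard factor ${\cal H}$ and the Sudakov exponent ${\cal S}$ do not depend on $x$. We use the soft-subtracted $\overline{\rm MS}$ definition of $\overline{\cal P}_g$ [1], with the renormalization and Collins-Soper scales equal to $\mu_b=2e^{-\gamma_E}/b$. The convention of Ref. [2] differs by an $x$-independent factor.

For the moments $\int_0^1dx\,x^\omega$, the leading power at small $b$ is

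$$
\overline{\cal P}_g(\omega,b)={\cal C}_{gg}\,g(\omega,\mu_b)+{\cal C}_{gq}\,\Sigma(\omega,\mu_b),
\tag{3}
$$

where $g$ and $\Sigma$ are the gluon and quark singlet densities. We abbreviate $a=\bar\alpha/\omega$, $n_1=n_f/N_c$, and $n_3=n_f/N_c^3$. Terms $a^n$ are LL$x$, and terms $\bar\alpha a^n$ are NLL$x$.

We use the LL$x$ relations $\gamma_{gq}=(C_F/C_A)\gamma$ and ${\cal C}_{gq}=(C_F/C_A)({\cal C}_0-1)$ [4,14]. We also use the flavor-summed anomalous dimension

$$
\gamma_{qg}=\frac{\bar\alpha n_1}{3}\left[1+\tfrac53a+\tfrac{14}9a^2+\left(\tfrac{82}{81}+2\zeta_3\right)a^3+\left(\tfrac{122}{243}+\tfrac{25}6\zeta_3\right)a^4+\dots\right],
\tag{4}
$$

which is known to all orders [14,15]. At small $x$ the ratio $\Sigma/g$ is of NLL$x$ order, so ${\cal C}_{gq}$ is needed only at LL$x$. Besides Eq. (3), the derivation relies on NLL$x$ high-energy factorization [11,16] and on the published amplitudes quoted below.

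### B. Gluon distribution at small $x$

We work in $D=4+2\epsilon$ dimensions, with the transverse measure $[dl]=d^{2+2\epsilon}l/[\pi^{1+\epsilon}\Gamma(1-\epsilon)]$. For a unit vector $n$, define

$$
G(X,Y)=\int[dl]\,(l^2)^{X-1-\epsilon}\big((l-n)^2\big)^{Y-1-\epsilon}
=\frac{\Gamma(X)\Gamma(Y)\Gamma(1+\epsilon-X-Y)}{\Gamma(1-\epsilon)\Gamma(1+\epsilon-X)\Gamma(1+\epsilon-Y)\Gamma(X+Y)}.
\tag{5}
$$

Set $B=G(\epsilon,\epsilon)$, $c_\epsilon=\epsilon B/2$, $e_\epsilon=\Gamma(1-\epsilon)e^{-\gamma_E\epsilon}$, and

$$
\beta(\epsilon)=\frac{11+7\epsilon-2(1+\epsilon)n_1}{(1+2\epsilon)(3+2\epsilon)}=4\left(\bar\beta-K_1\epsilon+K_2\epsilon^2+\dots\right).
\tag{6}
$$

Thus $\bar\beta=(11-2n_1)/12$, $K_1=(67-10n_1)/36$, and $K_2=(101-14n_1)/27$.

The forward BFKL kernel multiplies $(q^2)^{\gamma-1-\epsilon}$ by $\bar\alpha\chi_\epsilon(\gamma)+\bar\alpha^2\kappa_\epsilon(\gamma)$, with $\bar\alpha$ taken at the scale $q^2$. The one-loop term is [10]

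$$
\chi_\epsilon=e_\epsilon\left[G(\gamma,\epsilon)-B/2\right]=\chi+\epsilon\chi_a+\epsilon^2\chi_b+\dots
\tag{7}
$$

**Two-loop eigenvalue.** In the symmetric scheme of Ref. [11], we find through ${\cal O}(\epsilon)$

$$
\begin{aligned}
\kappa_\epsilon=\frac{\bar\beta}{\epsilon}\chi_\epsilon+\frac{e_\epsilon^2}{4}\bigg\{&B\varphi\,G(\gamma,2\epsilon)+\frac\tau2-\partial_\gamma^2G\!\left(\gamma+\frac\epsilon2,\epsilon\right)+X_m\\
&+\int_0^1dT\,\big(T^{\gamma-1}+T^{-\gamma-\epsilon}\big)\left[\frac{\epsilon\,v(T)}{1-T}+\frac{w_0(T)+\epsilon\,w_1(T)}{2(1+T)}\right]\bigg\}.
\end{aligned}
\tag{8}
$$

The constants are

$$
\begin{aligned}
\varphi&=\psi(1)-\psi(1-\epsilon)+2\psi(1+\epsilon)-2\psi(1+2\epsilon)-\beta(\epsilon)/2,\\
\tau&=\frac{\beta(\epsilon)}{\epsilon^2}\left(1-2\zeta_2\epsilon^2+22\zeta_3\epsilon^3\right)+\frac{2\zeta_2}{\epsilon}-2\zeta_3-2\zeta_4\epsilon .
\end{aligned}
\tag{9}
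$$

With $\gamma_1=\gamma+\epsilon$ and $\gamma_2=1-\gamma$,

$$
X_m=\frac{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)\Gamma^2(\gamma_1)\Gamma^2(\gamma_2)}{2\,\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)\Gamma(2\gamma_1)\Gamma(2\gamma_2)}
\left[\left(1+\frac{n_3}{1+\epsilon}\right)\frac{1+\epsilon+\gamma_1\gamma_2}{(1+2\gamma_1)(1+2\gamma_2)}-4-n_3\right].
\tag{10}
$$

With $L=\ln T$ and $S_{1,2}(T)=\frac12\int_0^Tdt\,\ln^2(1-t)/t$,

$$
\begin{aligned}
v={}&8\,{\rm Li}_3(T)-4L\,{\rm Li}_2(T)-L^3/6-8\zeta_3,\qquad w_0=8\,{\rm Li}_2(T)+4\zeta_2,\\
w_1={}&4\zeta_2L-12\zeta_3-12\,{\rm Li}_3(T)+16\,{\rm Li}_3(-T)-64\,S_{1,2}(T)\\
&-8L\big[{\rm Li}_2(T)+{\rm Li}_2(-T)\big]+\int_0^T\frac{dt\,w_0(t)}{1+t}.
\end{aligned}
\tag{11}
$$

The poles in Eq. (8) cancel. At $\epsilon=0$ it reduces to the eigenvalue of Ref. [11].

**Impact factor.** The impact factor of $\overline{\cal P}_g$ is $h\,(1+\bar\alpha h_1)$, where $h=e^{2\gamma_E\gamma}\Gamma(\gamma)/\Gamma(1-\gamma)$ and

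$$
\begin{aligned}
h_1&=\tfrac14(\chi^2+\chi')+\bar\beta\chi+K_1-\tfrac34\zeta_2+r(\gamma),\\
r&=\frac{\chi-m}{\gamma}+\frac{(1-\gamma)m+\gamma/(1-\gamma)^2}{2(3-2\gamma)},\\
m&=\frac{\pi}{\sin\pi\gamma}\int_0^1dx\,x^{-\gamma}\,{}_2F_1(\gamma,1-\gamma;1;x).
\end{aligned}
\tag{12}
$$

Primes denote derivatives with respect to $\gamma$.

**Resummed coefficient.** Define

$$
\xi_\epsilon(\gamma)=\frac{\kappa_\epsilon(\gamma-\epsilon)}{\chi_\epsilon(\gamma-\epsilon)}-\frac12\chi_\epsilon'(\gamma).
\tag{13}
$$

Then Eq. (1) holds with

$$
{\cal C}_0=\frac{h}{\sqrt{-\chi'}}\exp\int_0^\gamma\frac{\chi_a}{\chi}\,d\gamma,
\tag{14}
$$

$$
\Xi=\frac{h_1}{\chi}-\frac{\xi_0'}{2\chi'}-\frac{\xi_0}{\chi'}\frac{{\cal C}_0'}{{\cal C}_0}
+\int_0^\gamma\partial_\epsilon\!\left(\frac{\xi_\epsilon}{\chi_\epsilon}\right)_{\epsilon=0}d\gamma+\bar\beta\,(s_1+s_2),
\tag{15}
$$

$$
\begin{aligned}
s_1&=\frac{5\chi''^2}{24\chi'^3}-\frac{\chi'''}{8\chi'^2}-\frac{h'\chi''}{2h\chi'^2}+\frac{h''}{2h\chi'},\\
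s_2&=\int_0^\gamma\left(\frac{\chi_b}{\chi^2}-\frac{\chi_a^2}{\chi^3}\right)d\gamma-\frac{\chi_a^2}{2\chi^2\chi'}.
\end{aligned}
\tag{16}
$$

The rest of this section derives Eqs. (8), (12), and (1), in that order.

### C. BFKL kernel in $D$ dimensions

Let $\hat\alpha$ be $e_\epsilon$ times the bare value of $\bar\alpha$. Let $q_1,q_2$ be the transverse Reggeon momenta, and $k=q_1-q_2$. The kernel is twice the gluon trajectory plus the real part

$$
\frac{\hat\alpha}{k^2}+\frac{\hat\alpha^2}{4}\left(K_p+\frac12K_c\right),
\tag{17}
$$

which acts with the measure $[dq_2]$. The two-loop trajectory is known to the required order [17]. In this normalization it is $\hat\alpha^2\tau\,(q^2)^{2\epsilon}/16$.

As in Ref. [18], we separate a planar part $K_p$ and a crossed part $K_c$. We write the gluon theory as ${\cal N}=4$ super-Yang-Mills theory minus four adjoint Majorana fermions and $6-2\epsilon$ real adjoint scalars.

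For two emitted partons with $k_1+k_2=k$, define $l_i=q_1-k_i$ and

$$\sigma_{1,2}=|k_1||k_2|e^{\mp(y_1-y_2)},\qquad t_i=l_i^2+\sigma_i .$$

Let $s$ be the squared invariant mass of the pair. We take the squared $D$-dimensional vertex ${\cal A}$ from Appendix A of Ref. [19]. Its ${\cal N}=4$ part can be regrouped as

$$
\begin{aligned}
\frac{4{\cal A}_{{\cal N}=4}}{q_1^2q_2^2}={}&\left[\frac{1+u_1+u_2+u_3}{\sigma_1s}+(k_1\leftrightarrow k_2)\right]
+\frac{1}{k_1^2k_2^2}\left[1+\frac{\sigma_1}{t_1}+\frac{\sigma_2}{t_2}+\frac{q_1^2q_2^2}{t_1t_2}\right],\\
u_1={}&\frac{q_1^2\,k_2^+}{t_1k^+},\qquad u_2=\frac{q_2^2\,k_1^-}{t_1k^-},\qquad u_3=\frac{s}{s+k^2}.
\end{aligned}
\tag{18}
$$

The first bracket is planar and the second is crossed. In QCD, the crossed part of $4{\cal A}$ has the additional terms

$$
-(4+n_3)\frac{q_1^2q_2^2}{t_1t_2}+(1+\epsilon+n_3)\left(1-\frac{\sigma_1}{t_1}-\frac{\sigma_2}{t_2}\right)^2 .
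\tag{19}
$$

The pair contributes $\frac12\hat\alpha^2\int[dk_1]\,d(y_1-y_2)\,\big[{\cal A}/(q_1^2q_2^2)-1/(k_1^2k_2^2)\big]$ to the kernel.

The planar matter terms, real plus virtual, are known exactly in $\epsilon$ [20]. An adjoint Majorana fermion adds

$$\frac{(1+\epsilon)\,B\,(k^2)^{\epsilon-1}}{(1+2\epsilon)(3+2\epsilon)}$$

to $K_p$. The quarks add $n_1$ times this amount. For a real adjoint scalar, $1+\epsilon$ is replaced by $1/4$. In QCD these terms sum to $-\frac12\beta(\epsilon)B(k^2)^{\epsilon-1}$.

Adding the ${\cal N}=4$ terms computed in Appendix A gives, exactly in $\epsilon$,

$$
\begin{aligned}
k^2K_p&=B\,(k^2)^\epsilon\left(\varphi-\frac1\epsilon\right)+{\cal L}(q_1,q_2)+{\cal L}(q_2,q_1),\\
{\cal L}(q_1,q_2)&=\int\frac{[dl]\;q_1^2}{l^2(l-q_1)^2}\ln\frac{(l-q_2)^2}{l^2}.
\end{aligned}
\tag{20}
$$

The rapidity integrals in the crossed part are elementary. With $\lambda=\ln[l_1^2l_2^2/(k_1^2k_2^2)]$ and $\ell=\lambda/(l_1^2l_2^2-k_1^2k_2^2)$,

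$$
K_c=\int[dk_1]\left\{\frac{q_1^2q_2^2\,\ell-\lambda}{k_1^2k_2^2}-(4+n_3)\,\ell+(1+\epsilon+n_3)\frac{(l_1^2l_2^2+k_1^2k_2^2)\,\ell-2}{q_1^2q_2^2}\right\}.
\tag{21}
$$

Appendices A and B give the Mellin transforms of Eqs. (20) and (21). Coupling renormalization adds $\bar\beta\chi_\epsilon/\epsilon$, and Eq. (8) follows.

### D. Impact factor

The one-loop matching was studied in Ref. [9]. We need it in Mellin space and in the scheme of Eq. (8), where the evolution variable is the rapidity.

Let $e^{\omega Y}F_\omega(q)$ be the unintegrated density at rapidity $Y$. A gluon with momentum fraction $x$ and transverse momentum $p$ has $e^Y\propto|p|/x$. The coefficient of $x^{-\omega}$ therefore involves $F(p)=|p|^\omega F_\omega(p)$.

The amplitudes are the limit $m_H^2\gg p^2$ of the gluon-Reggeon-Higgs vertex [21], divided by the on-shell form factor; see also Ref. [7]. For a Reggeon $q=p+k$ that emits a gluon $k$, the amplitude is

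$$
{\cal M}^{ij}=\frac12\big[\Psi^{ij}(k)-\Psi^{ij}(p)\big]-\frac{q^ik^j}{k^2},\qquad
\Psi^{ij}(k)=\frac{M^2\delta^{ij}+2k^ik^j}{M^2+k^2}.
\tag{22}
$$

Here $M^2=k^2z/(1-z)$, and $z$ is the fraction retained by the active gluon. The rapidity measure is $dM^2/M^2$.

The quantity $|{\cal M}|^2/q^2$ tends to $1/k^2$ at both ends of the rapidity range. Factorization cuts off this term at the rapidity $Y$ on one side, and the soft subtraction cuts it off on the other. The interval between the cuts is $\frac12\ln(\mu_b^2/p^2)$.

The remainder can be integrated over all rapidities at $\epsilon=0$. With $T=q^2/p^2$ and $K=k^2/p^2$, it gives ${\cal R}/p^2$, where

$$
{\cal R}=\left(\frac1T-2+\frac T2\right)\frac{\ln K}{K-1}+\frac{\ln K-2}{2T}-\frac{(T-1)\ln K}{2K}.
\tag{23}
$$

Including the virtual correction [21], the bare distribution is

$$
F(p)\left\{1+\frac{\hat\alpha c_\epsilon}{2}(p^2)^\epsilon\left[\frac1{\epsilon^2}-\frac{\beta(\epsilon)}{2\epsilon}-\zeta_2\right]\right\}
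+\hat\alpha\int[dq]\,F(q)\left[\frac{\ln(\mu_b^2/p^2)}{2k^2}+\frac{\cal R}{p^2}\right].
\tag{24}
$$

One Feynman parameter shows that the Mellin transform of $\ln K/(K-1)$ is $m(\gamma)$. Its angular average,

$$\phi(T)=\int_0^1dx\,\big[(1+xT)^2-4x^2T\big]^{-1/2},$$

obeys $T(4-T)\,d\phi/dT+(2-T)\phi=2\theta(1-T)-\theta(T-1)$. Hence

$$\gamma\,m(\gamma+1)=(4\gamma-2)\,m(\gamma)+3/\gamma .$$

The transform of Eq. (23), taken term by term by analytic continuation, is

$$
m(\gamma-1)-2m(\gamma)+\frac{m(\gamma+1)}2+\frac1{2(1-\gamma)^2}+\frac\chi\gamma-\frac3{2\gamma^2}.
$$

The recurrence reduces this to $r(\gamma)$.

The Fourier transform maps $(p^2)^{\gamma-1-\epsilon}$ to $h_\epsilon(\gamma)\mu_b^{2\gamma}$, where $h_\epsilon=e^{2\gamma_E\gamma}\Gamma(\gamma)/[\Gamma(1-\epsilon)\Gamma(1+\epsilon-\gamma)]$. At $\mu_b=1$, the coefficient of $\hat\alpha$ in Eq. (24) becomes

$$
\left\{\frac{c_\epsilon}{2}\left[\frac1{\epsilon^2}-\frac{\beta(\epsilon)}{2\epsilon}-\zeta_2\right]+r-\frac12G(\gamma,\epsilon)\,\partial_\gamma\right\}h_\epsilon(\gamma+\epsilon)
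=\frac{h_\epsilon(\gamma)}{e_\epsilon}\left[\frac1{2\epsilon^2}-\frac{\bar\beta}{\epsilon}+h_1+{\cal O}(\epsilon)\right].
\tag{25}
$$

The poles are the standard ultraviolet poles of the operator. Subtracting them gives Eq. (12).

### E. Conversion to $\overline{\rm MS}$ parton densities

We compare the two factorizations in $D$ dimensions, following the strategy of Ref. [10] and including quark mixing. We take a target with a scale of its own, so that the distribution is regular at $\epsilon=0$. All expansions are formal series in $\omega$ and $\epsilon$ at fixed $\gamma$.

**BFKL side.** Let $t=\ln\mu_b^2$, so that $d\bar\alpha/dt=\eta\bar\alpha$ with $\eta=\epsilon-\bar\beta\bar\alpha$. Let $\Phi(t)=(q^2)^{1+\epsilon}F(q)$ at $q^2=e^t$. Then

$$
\omega\Phi=\left[\bar\alpha\,\chi_\epsilon(\partial_t-\omega/2)+\bar\alpha^2\kappa_\epsilon(\partial_t)\right]\Phi .
$$

In the correction term we use the lowest-order equation and $\partial_t\,\bar\alpha=\bar\alpha\,(\partial_t+\epsilon)$. This gives

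$$
\omega\Phi=\bar\alpha\,{\cal X}(\partial_t)\,\Phi,\qquad {\cal X}=\chi_\epsilon+\omega\xi_\epsilon .
\tag{26}
$$

The leading-twist WKB solution has the form

$$
\overline{\cal P}_g={\cal N}(\bar\alpha,\epsilon)\exp\int^tp(\bar\alpha,\epsilon)\,dt,\qquad\bar\alpha\,{\cal X}(p)=\omega .
\tag{27}
$$

Every correction to $d\ln\overline{\cal P}_g/dt=p$ carries a factor $\eta$, which cancels against $dt=d\bar\alpha/(\eta\bar\alpha)$. Thus ${\cal N}$ is regular in $\epsilon$.

At $\epsilon=0$, we shift $t$ so that $\bar\alpha=1/(\bar\beta t)$. Equation (26) is then solved by

$$\Phi=\int d\gamma\,\exp\left[\gamma t-\frac1{\bar\beta\omega}\int^\gamma{\cal X}\right].$$

We insert the impact factor and keep the first correction to the saddle point. Up to a function of $\omega$ alone,

$$
{\cal N}(\bar\alpha,0)=\frac{h(p)}{\sqrt{-{\cal X}'(p)}}\left(1+\bar\alpha h_1+\bar\beta\omega s_1\right).
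\tag{28}
$$

**Collinear side.** The ratio $\varrho=\Sigma/g$ obeys

$$
\eta\,\bar\alpha\,\partial_{\bar\alpha}\varrho=\gamma_{qg}+(\gamma_{qq}-\gamma_{gg})\varrho-\gamma_{gq}\varrho^2 .
$$

The solution that rises at small $x$ is $\varrho=\varrho_0-\eta\bar\alpha\,\partial_{\bar\alpha}\varrho_0/\gamma+\dots$, with $\varrho_0=\gamma_{qg}/\gamma+{\cal O}(\omega^2)$. Integration of $d\ln g/dt=\gamma_{gg}+\gamma_{gq}\varrho$ gives

$$g\propto\left(1-\frac{C_F}{C_A}\varrho_0\right)\exp\int^t\gamma_+dt,$$

where $\gamma_+$ is the leading $\overline{\rm MS}$ eigenvalue. Equation (3) becomes

$$
\overline{\cal P}_g\propto\widehat{\cal C}\,\exp\int^t\gamma_+dt,\qquad\widehat{\cal C}={\cal C}_{gg}-\frac{C_F}{C_A}\frac{\gamma_{qg}}{\gamma}.
\tag{29}
$$

**Comparison.** Equations (27) and (29) imply

$$
\eta\,\bar\alpha\,\partial_{\bar\alpha}\ln(\widehat{\cal C}/{\cal N})=p(\bar\alpha,\epsilon)-\gamma_+(\bar\alpha).
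\tag{30}
$$

In the $\overline{\rm MS}$ scheme, $\gamma_+$ does not depend on $\epsilon$. Evaluating Eq. (30) in the critical dimension $\eta=0$, a standard device also used in Ref. [12], gives $\gamma_+=p(\bar\alpha,\bar\beta\bar\alpha)$. Evaluating it at $\epsilon=0$ then gives

$$
\bar\alpha\,\partial_{\bar\alpha}\ln(\widehat{\cal C}/{\cal N})=\partial_\epsilon p+\tfrac12\bar\beta\bar\alpha\,\partial_\epsilon^2p+{\cal O}(\omega^2).
\tag{31}
$$

The three-loop kernel and the two-loop beta function enter only the remainder.

The first term integrates to $\int^p d\gamma\,\partial_\epsilon\ln{\cal X}$. For the second, we differentiate $\int d\bar\alpha\,p=\bar\alpha p-\omega\int^pd\gamma/\chi_\epsilon$ twice with respect to $\epsilon$, and obtain $\bar\beta\omega s_2$.

Substituting $p=\gamma-\omega\xi_0/\chi'$, we find $\widehat{\cal C}\propto{\cal C}_0\,(1+\omega\Xi)$. The remaining factor depends only on $\omega$. It is fixed at $\bar\alpha\to0$, where ${\cal C}_{gg}\to1$ and $\gamma_{qg}/\gamma\to\omega n_1/3$. This establishes Eq. (1).

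## III. Explicit results

### A. Expansion in the coupling

The perturbative series follows from the expansion at small $\gamma$. Define $\tilde\kappa=\kappa_\epsilon(\gamma)-\frac12\chi_\epsilon'(\gamma+\epsilon)\chi_\epsilon(\gamma)$, so that $\xi_\epsilon(\gamma+\epsilon)=\tilde\kappa/\chi_\epsilon$. Up to terms of order $\gamma^3$, $\epsilon\gamma^2$, and $\epsilon^2$, Eq. (8) gives

$$
\begin{aligned}
\tilde\kappa={}&\tfrac14X_m+K_1\chi+\tfrac12\zeta_3+\left(\tfrac58\zeta_4-4\bar\beta\zeta_3\right)\gamma-(8\zeta_5+\zeta_2\zeta_3)\gamma^2\\
&+\epsilon\bigg[-\frac{\zeta_2}{2\gamma^2}+\frac{\bar\beta\zeta_2/2-K_2-4\zeta_3}{\gamma}+4\bar\beta\zeta_3-\tfrac{11}4\zeta_4\\
&\qquad+\left(6K_1\zeta_3+6\bar\beta\zeta_4-36\zeta_5-\tfrac12\zeta_2\zeta_3\right)\gamma\bigg].
\end{aligned}
\tag{32}
$$

The other expansions needed are

$$
\begin{aligned}
\gamma(1-2\gamma)m&=1-\zeta_2\gamma^2-\zeta_3\gamma^3-\tfrac{11}4\zeta_4\gamma^4-\left(\tfrac{13}2\zeta_5-2\zeta_2\zeta_3\right)\gamma^5+\dots,\\
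s_1+s_2&={\rm const}-\tfrac14\zeta_2\gamma^2-\tfrac34\zeta_4\gamma^4+\dots,\\
\chi_a&=2\zeta_3\gamma-3\zeta_4\gamma^2+\dots,\qquad\gamma=a+2\zeta_3a^4+\dots
\end{aligned}
\tag{33}
$$

All singularities at $\gamma=0$ cancel in $\Xi$. Equation (1) becomes

$$
{\cal C}_{gg}=1+2\zeta_3a^3-\tfrac34\zeta_4a^4+\dots+\bar\alpha\left(c_1+c_2a+c_3a^2+c_4a^3+\dots\right).
\tag{34}
$$

A term $\omega^{-n-1}$ corresponds to $\ln^n(1/x)/(n!\,x)$.

### B. Comparison with calculations through three loops

With $n_F=C_Fn_f/C_A^2$, so that $n_3=n_1-2n_F$, we obtain

$$
\begin{aligned}
c_1={}&-\tfrac14\zeta_2,\\
c_2={}&-\tfrac{395}{54}+\tfrac{11}6\zeta_2+3\zeta_3+\tfrac{121}{216}n_1-\tfrac1{12}n_F,\\
c_3={}&-\tfrac{1181}{81}+\tfrac{469}{108}\zeta_2+\tfrac{11}{12}\zeta_3+\tfrac{49}{24}\zeta_4\\
&+n_1\left(-\tfrac{49}{324}+\tfrac4{27}\zeta_2-\tfrac56\zeta_3\right)+n_F\left(\tfrac{311}{486}-\tfrac8{27}\zeta_2+\zeta_3\right).
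\end{aligned}
\tag{35}
$$

The constant $c_1$ is the known one-loop $\delta(1-x)$ term. The constants $c_2$ and $c_3$ agree with the two-loop $1/x$ term and the three-loop $\ln x/x$ term of Refs. [5,6].

The comparison tests sixteen rational coefficients, none of which is an input to Eq. (1). In particular, the $\zeta_4$ term of $c_3$ depends on the functions $v$ and $w_1$ over their whole range.

### C. Prediction at four loops

The first new coefficient is

$$
\begin{aligned}
c_4={}&-\tfrac{17671}{486}+\tfrac{551}{54}\zeta_2+\tfrac{1139}{144}\zeta_3+\tfrac{143}{12}\zeta_4-\tfrac72\zeta_5-\tfrac{31}8\zeta_2\zeta_3\\
&+n_1\left(-\tfrac{2537}{1944}+\tfrac{73}{144}\zeta_2-\tfrac{493}{144}\zeta_3+\zeta_4\right)\\
&+n_F\left(\tfrac{8099}{2916}-\tfrac{73}{72}\zeta_2+\tfrac{173}{72}\zeta_3-2\zeta_4\right).
\end{aligned}
\tag{36}
$$

The kernel $I_{gg}$ of Ref. [6] excludes the square root of the soft function, $1-\zeta_2\bar\alpha/4+\dots$. In that convention, $\zeta_2\zeta_3/2$ should be added to $c_4$.

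For $N_c=3$ and $n_f=5$, we have $c_2=0.18$, $c_3=-4.64$, and $c_4=-12.94$. The four-loop term is

$$
x\,{\cal C}_{gg}^{(4)}(x)=-\bar\alpha^4\left[0.135\,\ln^3(1/x)+6.47\,\ln^2(1/x)+{\cal O}(\ln x)\right].
\tag{37}
$$

The new term exceeds the LL$x$ term for $\ln(1/x)\lesssim48$, which includes all collider kinematics. At this order the leading logarithm alone is a poor guide to the size of the small-$x$ correction.

## IV. Conclusion

Equation (1) determines the unpolarized $b$-dependent gluon distribution at NLL$x$ accuracy, to all orders of $\alpha_s$. Inserted in Eq. (2), it replaces the trial broadening factor of Ref. [2] at perturbative $b$ by a calculated function. It extends the gluon resummation of Ref. [4] by one logarithmic order.

The eigenvalue (8) is process independent. It supplies the missing input for the NLL$x$ normalization factor of Ref. [10], and so applies to other $\overline{\rm MS}$ coefficient functions.

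The result holds at leading power in $b$ and does not constrain nonperturbative or saturation effects. We have not treated linearly polarized gluons, or the next tower of the quark coefficients. The function $\Xi$ is singular at $\gamma=1/2$, so predictions for collider spectra will also need the usual running-coupling and collinear improvements [15].

## Appendix A: Planar part of the kernel

**One-loop vertex.** The parity-odd part of the ${\cal N}=4$ five-point amplitude drops out of its polarization-summed interference with the tree amplitude. The even part is a sum of five one-mass boxes, exactly in $\epsilon$ [22]. Its ratio to the tree amplitude is $-\hat\alpha B\sum{\cal B}/(8\epsilon)$, where

$$
{\cal B}=s^\epsilon H\!\left(1+\frac{s-m^2}{t}\right)+t^\epsilon H\!\left(1+\frac{t-m^2}{s}\right)-(m^2)^\epsilon H\!\left(1-\frac{(s-m^2)(t-m^2)}{st}\right).
$$

Here $H(z)={}_2F_1(1,\epsilon;1+\epsilon;z)$, and $s,t,m^2$ are the negatives of the invariants of each box. We need two limits:

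$$H\to\Gamma(1+\epsilon)\Gamma(1-\epsilon)(-z)^{-\epsilon}\quad(z\to\infty),\qquad H\to-\epsilon\big[\ln(1-z)+\psi(\epsilon)-\psi(1)\big]\quad(z\to1).$$

In multi-Regge kinematics, with rapidity intervals $Y_{1,2}$, they give

$$
{\rm Re}\sum\frac{\cal B}{\epsilon}=\pi\cot(\pi\epsilon)\,(k^2)^\epsilon+\sum_{i=1,2}(q_i^2)^\epsilon\big[2Y_i+\psi(1-\epsilon)-2\psi(\epsilon)+\psi(1)-E_i\big].
$$

Here $E_1=\int_1^{q_2^2/q_1^2}dt\,(t^{\epsilon-1}-1)/(1-t)$, and $E_2$ follows by $q_1\leftrightarrow q_2$.

The $Y_i$ and $\psi$ terms are the Regge factors and external vertices, as the four-point amplitude shows. The remaining terms contribute

$$
B\left[-\pi\cot(\pi\epsilon)\,(k^2)^\epsilon+(q_1^2)^\epsilon E_1+(q_2^2)^\epsilon E_2\right]
\tag{A1}
$$

to $k^2K_p$.

**Two-parton emission.** With $x=k_1^+/k^+$, we have $1/(\sigma_1s)=x^2/[k_1^2(k_1-xk)^2]$. We assign half of the subtraction term to the planar part. The terms $1$ and $u_3$ in Eq. (18) are then one-scale integrals. They contribute, respectively,

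$$
B(k^2)^\epsilon\,[\psi(1)-\psi(2\epsilon)],\qquad B(k^2)^\epsilon\,[\psi(\epsilon)-\psi(2\epsilon)].
\tag{A2}
$$

For $u_1$, we set $y=k_1^-/k^-$ and $\bar y=1-y$, and split $1/[s(s+k^2)]$ into partial fractions. The contribution is the difference of

$$
\begin{aligned}
\int_\delta^1\frac{dy}{y}\int\frac{[dk_1]\;\bar y\,q_1^2}{(\bar yl_1^2+yk_2^2)(k_2-\bar yk)^2}&=B(q_1^2)^\epsilon\big[\psi(\epsilon)-\psi(2\epsilon)-\ln\delta-E_1\big],\\
\int_\delta^1\frac{dy}{y}\int\frac{[dk_1]\;\bar y\,q_1^2}{(\bar yl_1^2+yk_2^2)(\bar yk_1^2+yk_2^2)}&=B(q_1^2)^\epsilon\big[\psi(\epsilon)-\psi(2\epsilon)-\ln\delta\big]-{\cal L}(q_1,q_2),
\end{aligned}
\tag{A3}
$$

as $\delta\to0$. The first line needs one Feynman parameter. In the second, combine the two denominators and integrate over $y/\bar y$ first.

The term $u_2$ follows by symmetry. The functions $E_i$ cancel between Eqs. (A1) and (A3), leaving Eq. (20).

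**Expansion of ${\cal L}$.** Set $q_1^2=1$, $q_2^2=T=|z|^2$, and $k^2=K=|1-z|^2$. The transverse Laplacian in $q_2$ turns ${\cal L}$ into $4\epsilon$ times the scalar triangle. Reducing the triangle to bubbles gives

$$
\big[\partial_z\partial_{\bar z}+\epsilon(\partial_T+\partial_K)\big]{\cal L}=\frac{c_\epsilon}{TK}\big[T+K-1+(1+K-T)T^\epsilon+(1+T-K)K^\epsilon\big]+{\cal O}(\epsilon^2).
$$

By Eq. (5), ${\cal L}\to c_\epsilon T^\epsilon/\epsilon^2$ as $T\to0$, and similarly as $K\to0$. It grows only logarithmically at infinity. These conditions fix the solution at each order of $\epsilon$. With $L=\ln T$ and $L_K=\ln K$,

$$
\begin{aligned}
\frac{\cal L}{c_\epsilon}={}&\frac1{\epsilon^2}+\frac{L+L_K}{\epsilon}+\frac{(L-L_K)^2}{2}\\
&+\epsilon\left[\frac{L^3+L_K^3}{6}-\frac{LL_K(L+L_K)}{2}+2f(z)+2f(1-z)-8\zeta_3\right].
\end{aligned}
$$

The function $f(z)=2\,{\rm Re}\,[2{\rm Li}_3(z)-L\,{\rm Li}_2(z)]$ is single valued. It obeys $\partial_z\partial_{\bar z}f=L_K/T$ and $f(1/z)=f(z)-L^3/6$. The three-term trilogarithm identity then gives

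$$
{\cal L}(q_1,q_2)+{\cal L}(q_2,q_1)=\frac B\epsilon K^\epsilon-T^{\epsilon/2}L^2+\epsilon\big[f(z)+f(1/z)-8\zeta_3\big]+{\cal O}(\epsilon^2).
\tag{A4}
$$

The first term is the exact soft limit, so the expansion of the rest commutes with the integration over $q_2$. The first two terms produce the $G$ functions in Eq. (8).

For $T<1$, the angular average of $z^n/K$ is $T^n/(1-T)$. The last term therefore produces $v(T)$. The range $T>1$ follows by symmetry.

## Appendix B: Crossed part of the kernel

We keep $q_1^2=1$, $q_2^2=T$, and $k^2=K$, and write $\bar x=1-x$ for fractions.

**Last two terms of Eq. (21).** Let $P=k_1-xq_1$, $P'=P+q_2$, and $D(P)=P^2+x\bar x$. Then

$$
\ell=\int_0^1\frac{dx}{D(P)D(P')},\qquad
1-\frac{\sigma_1}{t_1}-\frac{\sigma_2}{t_2}=x\bar x\left[\frac{2P'\!\cdot q_1+2x-1}{D(P')}-\frac{2P\cdot q_1+2x-1}{D(P)}\right].
$$

In the square of the second expression, only the cross term survives the Mellin transform. All integrals reduce to

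$$
V(\gamma)=\int\frac{[dP][dP']\;T^{\gamma-1-\epsilon}}{D(P)D(P')}=\frac{\Gamma(\gamma)\Gamma^2(1-\gamma)\Gamma(1-\epsilon-\gamma)}{\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)\Gamma(2-2\gamma)}\,(x\bar x)^{\gamma+\epsilon-1}.
$$

Apart from their prefactors, the two terms give $\int_0^1dx\,V(\gamma)$ and

$$
-2\int_0^1dx\,x\bar x\left\{\left[1-\frac{2(3+2\epsilon)}{1+\epsilon}x\bar x\right]V(\gamma-1)-\frac{V(\gamma)}{1+\epsilon}\right\}.
$$

The $x$ integrals are beta functions. With the factor $\frac12$ of Eq. (17), they yield Eq. (10).

**Dispersion relation for the first term.** Call this term ${\cal K}$. We need its angular average $\langle{\cal K}\rangle$ at $T<1$. We use a Froissart-Gribov representation, as suggested by the inversion formula of Ref. [23].

Consider ${\cal K}_\ell=T\int[dk_1]\,\ell/(k_1^2k_2^2)$. Combine $k_1^2$ with $D(P)$, and $k_2^2$ with $D(P')$. This writes ${\cal K}_\ell$ as a superposition of massive bubbles with momenta $q_2-cq_1$, where $0<c<1$. As a function of $q_1\cdot q_2$, it therefore has only a right-hand cut.

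The reflection $q_2\to-q_2$ interchanges $k_i$ and $l_i$. Hence

$$
{\cal K}_\ell(q_2)-{\cal K}_\ell(-q_2)=T\int\frac{[dk_1]\;\lambda}{k_1^2k_2^2\,l_1^2l_2^2}.
$$

It follows that ${\cal K}$ has the same right-hand discontinuity as $\int[dk_1]\,N\lambda/(k_1^2k_2^2)$, where $N=T/(l_1^2l_2^2)-1$. This is the ordinary cut through $k_1$ and $k_2$, at $K=-s<0$.

On the cut, define $z<1<\bar z$ by $z\bar z=T$ and $z+\bar z=1+T+s$. The logarithms of $k_i^2$ give one cut line a continuum of squared masses $s\bar y$, with weight $-[1/\bar y]_+$. The two-body phase space gives

$$
\begin{aligned}
\frac{{\rm Im}\,{\cal K}}{\pi}&=\frac{\sin\pi\epsilon}{\pi}\,s^{\epsilon-1}\!\int_0^1\! dx\,(x\bar x)^{\epsilon-1}\left\{N(1)\ln\frac{UU'}{s^2}-2\int_0^1\!dy\,\frac{y^{2\epsilon-1}N(y)-N(1)}{1-y}\right\},\\
N(y)&=\frac{T}{(\bar y+yU)(T\bar y+yU')}-1,\qquad U=xz+\bar x\bar z,\qquad U'=z+\bar z-U.
\end{aligned}
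\tag{B1}
$$

For small $\epsilon>0$, ${\cal K}$ is integrable at $K=0$ and vanishes at infinity, so no subtraction is needed. The angular average of the dispersion denominator is

$$
\left\langle\frac1{s+K}\right\rangle=(\bar z-z)^{2\epsilon-1}\,\bar z^{-2\epsilon}\,{}_2F_1(\epsilon,2\epsilon;1+\epsilon;z/\bar z).
$$

The last two factors equal $1-2\epsilon\ln\bar z+{\cal O}(\epsilon^2)$. We write $(1+T)\langle{\cal K}\rangle=w_0+\epsilon w_1$ and treat the two terms of this expansion in turn.

**The term $-2\epsilon\ln\bar z$.** It vanishes at $s=0$, so Eq. (B1) is needed only at $\epsilon=0$. There it equals

$$\frac4s\sum_{u=z,\bar z}\frac{u-1}{u+1}\ln u .$$

Integration over $\bar z$ gives the contribution

$$
\delta w_1=-28\zeta_3-16\,{\rm Li}_3(T)+16\,{\rm Li}_3(-T)+8L\,[\zeta_2-{\rm Li}_2(-T)].
\tag{B2}
$$

**The term $1$.** In the variables $U,U'$, the powers of $\bar z-z$ cancel. Set $x_1=y(U-1)$, $x_2=y(U'/T-1)$, and $\Delta=x_1x_2+x_1+x_2$. The $y$ integral is then elementary in the variable $[x_1x_2+y(x_1+x_2)]/(y\Delta)$. Writing $s=x_1+Tx_2$, the contribution to $\langle{\cal K}\rangle$ is

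$$
-\frac{\sin\pi\epsilon}{\pi}\,T^\epsilon\!\!\int\limits_{\Delta,\,s>0}\!\!\frac{dx_1dx_2\;\Delta^\epsilon s^{\epsilon-1}}{(1+x_1)(1+x_2)}\left\{\ln\frac{T(1+x_1)(1+x_2)x_1^2x_2^2}{s^2\Delta^2}+2\psi_*-2\psi(1)\right\}.
\tag{B3}
$$

Here $\psi_*=\psi(1-\epsilon)$ for $x_1x_2>0$, and $\psi_*=\psi(\epsilon)$ otherwise.

There are three regions: (I) $x_{1,2}>0$, (II) $x_2<0$, and (III) $x_1<0$. In each we first integrate at fixed $\sigma$, which is $|x_2/x_1|$ in II and $|x_1/x_2|$ elsewhere. Let $S=\ln\sigma$.

Region I gives

$$
-\epsilon\int_0^\infty\frac{d\sigma}{(\sigma-1)(\sigma+T)}\left[S\ln\frac{T\sigma}{(\sigma+T)^2}+\frac{S^2}2+2S\ln(1-\sigma)+2\,{\rm Li}_2(\sigma)+4\,{\rm Li}_2(-\sigma)\right].
$$

The bracket is analytic at $\sigma=1$.

Regions II and III each give

$$
-\frac{\sin\pi\epsilon}{\pi}\,T^\epsilon\int\frac{d\sigma\;\vartheta^{\epsilon-1}}{1+\sigma}\left\{g_1+g_0\left[\ln\frac T{\vartheta^2}+2\psi(\epsilon)-2\psi(1)\right]\right\}.
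$$

In II, $\vartheta=1-T\sigma$ and $0<\sigma<1$. In III, $\vartheta=T-\sigma$ and $0<\sigma<T$. With $u'=1+\sigma-u$,

$$
g_j=\int_\sigma^1du\left(\frac1u+\frac1{u'}\right)\left[\frac{(1-u)^2(u-\sigma)}{\sigma^2}\right]^\epsilon\ln^j\frac{\sigma uu'}{(u-\sigma)^2}.
$$

Let $\bar S=\ln(1-\sigma)$ and $J=S\ln(1+\sigma)+{\rm Li}_2(-\sigma)$. Through ${\cal O}(\epsilon)$,

$$
\begin{aligned}
g_0&=-2S+\epsilon\left[6\,{\rm Li}_2(\sigma)-6\zeta_2+\tfrac52S^2\right],\\
g_1&=2\zeta_2-2S^2-4J-4\,{\rm Li}_2(\sigma)+\epsilon\hat g,\qquad\hat g(1)=0,\\
\frac{d\hat g}{d\sigma}&=\frac{\tfrac{13}2S^2+2J+2\,{\rm Li}_2(\sigma)-9\zeta_2-20S\bar S+12\bar S^2}{\sigma}+\frac{5S^2+12\,{\rm Li}_2(\sigma)-12\zeta_2}{1+\sigma}.
\end{aligned}
$$

In region III, we subtract the integrand at $\sigma=T$ before expanding. The poles cancel. The remaining integrals are done by differentiating with respect to $T$. Each region satisfies

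$$\frac{dw_1}{dT}=\frac{A(T)}{T}+\frac{w_0}{1+T},$$

with the entries below, where $\bar L=\ln(1-T)$.

| Region | $w_0$ | $A(T)$ | Constant term of $w_1$ at $T\to0$ |
|---|---|---|---|
| I | $0$ | $4{\rm Li}_2(T)-4\zeta_2-L^2+4L\bar L$ | $6\zeta_3$ |
| II | $4{\rm Li}_2(T)+2\zeta_2$ | $\zeta_2-4{\rm Li}_2(T)-2L\bar L-12\bar L^2$ | $\zeta_3$ |
| III | $4{\rm Li}_2(T)+2\zeta_2$ | $L^2-\zeta_2-4{\rm Li}_2(T)+6L\bar L-20\bar L^2$ | $9\zeta_3$ |

Adding the three regions and Eq. (B2) gives $w_0$ and $w_1$ in Eq. (11).

As a check, one can expand Eq. (21) directly at small $T$. The soft region gives $(4\zeta_2-12\zeta_3\epsilon)T^\epsilon$, and the hard region gives $(8-28\epsilon)T$. Both agree with Eq. (11).

**Moments.** The expansion of the integral in Eq. (8) at small $\gamma$ involves standard alternating Euler sums [24]. To the accuracy of Eq. (32), that integral equals

$$
\frac{2\zeta_2}{\gamma}+4\zeta_3+\frac52\zeta_4\gamma+4\zeta_5\gamma^2+\epsilon\left[\frac1{\gamma^4}-\frac{2\zeta_2}{\gamma^2}-\frac{14\zeta_3}{\gamma}-14\zeta_4+(10\zeta_2\zeta_3-44\zeta_5)\gamma\right].
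$$
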